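\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\qed{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IE}{{\mathbb E}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\1}{{\mathbf 1}}
\newcommand{\pf}{\noindent\emph{Proof.} }
\newcommand{\step}[2]{\medskip\noindent Step #1: \emph{#2}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{df}[theo]{Definition}
\newtheorem{rmk}[theo]{Remark}

\title{Survival of the hybrid contact-branching process near the
critical branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the hybrid contact-branching process on $\Z$. Particles die at
rate $1$ and give birth onto a neighbouring site at rate $\lambda_e$ if
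it is empty and at rate $\lambda_i$ if it is occupied. We show that for
$\lambda_i=1/2$ the process survives if and only if $\lambda_e>1/2$;
survival was known for $\lambda_e\ge0.97$. Our main result also gives the
exponent of the critical curve: as $\lambda_i\uparrow1/2$, the critical
value of $\lambda_e$ is $1/2+(1/2-\lambda_i)^{\theta+o(1)}$, where
$2\theta\approx0.22$ is the dimension of the boundary of the zero set of
one-dimensional super-Brownian motion.
\end{abstract}

\section{Introduction}

The hybrid contact-branching process is a population on $\Z$ that evolves
in continuous time. Each particle dies at rate $1$. It places offspring on
each neighbouring site, at rate $\lambda_e$ while that site is empty and
at rate $\lambda_i$ while it is occupied. For $\lambda_i=0$ this is the
contact process. For $\lambda_i=\lambda_e$ it is a branching random walk,
which is critical when both rates equal $1/2$.

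The model is due to Kivimae and Schinazi \cite{KS}. They proved survival
for $\lambda_i>1/2$ and any $\lambda_e>0$. On the borderline
$\lambda_i=1/2$ there is extinction for $\lambda_e\le1/2$, and they proved
survival for $\lambda_e\ge0.97$, which leaves $1/2<\lambda_e<0.97$ open.
For $\lambda_i<1/2$ they placed the critical value of $\lambda_e$ between
$1/(1+2\lambda_i)$ and the critical value of the contact process. These
bounds do not determine its limit as $\lambda_i\uparrow1/2$.

A related model is the boundary modified contact process of \cite{DS}.
Andjel and Rolla \cite{AR} showed that any increase of the outward rates
of the two extreme particles makes the critical contact process survive.
This mechanism is too weak here. If only the two extreme particles of the
critical branching random walk use the rate $\lambda_e$, then survival
holds only for $\lambda_e>1$, see Lemma~3.4 of \cite{KS}. One has to use
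the gaps inside the population, although the additional births tend to
fill them.

Our first two results (Theorems \ref{ext} and \ref{surv}) give conditions
for extinction and for survival with matching exponents. They yield our
main result, Theorem \ref{main}, which closes the gap at $\lambda_i=1/2$
and describes the critical curve near that point. Extinction follows from
a comparison with a Galton--Watson process whose individuals are whole
branching random walks. For survival, we show that on each large time
scale there is a small chance of a period with many additional births.
The fractions of time gained on the different scales have a divergent sum,
so such periods can be made to cover almost all of the time.

The exponent can be explained as follows. Mueller, Mytnik and Perkins
\cite{MMP} found that the boundary of the zero set of super-Brownian
motion on the line has dimension $2\theta$, where $1-\theta$ is an
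eigenvalue of a killed Ornstein--Uhlenbeck operator; see also \cite{HP}.
This suggests that a critical branching random walk of age $t$ has about
$t^\theta$ particles next to an empty site, given that it is alive. If
each of these has an additional birth rate $\eps$, then $\eps t^\theta$
has to be of order one at the time $t=1/\delta$ at which an excess death
rate $\delta$ is felt. From \cite{MMP} we take the eigenvalue and the idea
of counting boundary points by linearizing the equation for hitting
probabilities. The last step of the survival proof is a block construction
as in \cite{D}.

\section{Formal description of the model and main results}

A configuration is a function $\zeta:\Z\to\{0,1,2,\ldots\}$ with finite
sum. We write $x_1,x_2,\ldots$ for the positions of its particles and
$\langle\zeta,f\rangle=\sum_jf(x_j)$. The value $\zeta(y)$ decreases by
one at rate $\zeta(y)$. It increases by one at rate
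$\lambda(\zeta(y-1)+\zeta(y+1))$, where $\lambda=\lambda_e$ if
$\zeta(y)=0$ and $\lambda=\lambda_i$ otherwise. The process
$(\zeta_t)$ is monotone in the initial configuration and in both rates,
see Section~1.2 of \cite{KS}.

\begin{df}
The process \emph{survives} if, started from one particle,
$\IP[\zeta_t\ne0\text{ for all }t]>0$. Otherwise it \emph{dies out}. We
denote by $\lambda_e^c(\lambda_i)$ the infimum of those $\lambda_e$ for
which it survives.
\end{df}

To define the exponent we recall two known facts.

\medskip\noindent\textbf{Fact V} (\cite{BPT,O,MV}). The equation
$\partial_tv=\frac12v''-\frac12v^2$ on $(0,\infty)\times\R$ has exactly
one nonnegative solution such that, as $t\to0$, $v(t,\cdot)\to0$ locally
uniformly on $\R\setminus\{0\}$ and $\int_{-1}^1v(t,x)\,dx\to\infty$. It
has the form $t^{-1}F(x/\sqrt t)$, where $F$ is smooth, positive and even,
and $F(x)\sim c|x|e^{-x^2/2}$ as $|x|\to\infty$.

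\medskip\noindent\textbf{Fact E} (\cite{MMP}). The operator
$f\mapsto\frac12f''-\frac12xf'-Ff$ on $L^2(e^{-x^2/2}dx)$ has a largest
eigenvalue $-\Lambda$ with a strictly positive eigenfunction $\psi$, and
$1/2<\Lambda<1$.

\medskip
We put $\theta=1-\Lambda\in(0,1/2)$. Numerically $\Lambda\approx0.888$,
see \cite{HP}.

For $0<\lambda_i\le1/2$ and $\lambda_e\ge\lambda_i$ it is convenient to
divide all rates by $2\lambda_i$ and to set
\begin{equation}\label{par}
\delta=\frac1{2\lambda_i}-1,\qquad
\eps=\frac{\lambda_e-\lambda_i}{2\lambda_i}.
\end{equation}
Each particle then dies at rate $1+\delta$, has \emph{ordinary births}
onto each neighbouring site at rate $1/2$, and has \emph{extra births}
onto each empty neighbouring site at rate $\eps$.

\begin{theo}\label{ext}
Let $\theta<\beta<1$. For all sufficiently small $\delta>0$ the process
with $\eps=\delta^\beta$ dies out.
\end{theo}

\begin{theo}\label{surv}
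Let $0<\beta<\theta$. For all sufficiently small $\delta>0$ the process
with $\eps=\delta^\beta$ survives.
\end{theo}

In terms of the original rates we obtain

\begin{theo}\label{main}
\begin{itemize}
\item[(i)] For $\lambda_i=1/2$ the process survives if and only if
$\lambda_e>1/2$.
\item[(ii)] We have
\[
\lim_{\lambda_i\uparrow1/2}
\frac{\ln(\lambda_e^c(\lambda_i)-1/2)}{\ln(1/2-\lambda_i)}=\theta .
\]
\end{itemize}
\end{theo}

\begin{rmk}
The critical curve thus reaches the point $(1/2,1/2)$ with a vertical
tangent. To the right of this point it equals $0$, by \cite{KS}. We do not
determine whether the ratio of $\lambda_e^c(\lambda_i)-1/2$ and
$(1/2-\lambda_i)^\theta$ stays bounded away from $0$ and $\infty$.
\end{rmk}

\section{Proofs}

We use the rates \eqref{par} with $\delta,\eps\le1$. Constants $c,C$ may
change from line to line. They never depend on $\delta$, $\eps$ or the
configuration. The population is dominated by a Yule process, which
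justifies our uses of Dynkin's formula.

The process with $\eps=0$ is called the BRW. The \emph{family} of a
particle consists of this particle and its descendants through ordinary
births; it is a copy of the BRW. Put $\bar f(y)=\frac12(f(y-1)+f(y+1))$,
$\Delta f=\bar f-f$ and $P_t=e^{t\Delta}$. Let $p_t$ be the kernel of
$P_t$, that is, of simple random walk with jump rate $1$. For the BRW
started from one particle at $y$ and for $f\ge0$, the standard moment
formulas give
\begin{equation}\label{mom}
\begin{gathered}
\IE_y\langle\zeta_t,f\rangle=e^{-\delta t}P_tf(y),\qquad
\IP_y[\zeta_t\ne0]\le\frac1{1+t},\\
\IE_y\langle\zeta_t,f\rangle^2\le
\Big(\|f\|_\infty+2\int_0^t\|P_sf\|_\infty\,ds\Big)
\IE_y\langle\zeta_t,f\rangle .
\end{gathered}
\end{equation}

\subsection{Proof of Theorem \ref{ext}.}

For the BRW define
\[
u_t(y)=\IP_y[\zeta_t(0)>0],\qquad
b_t(y)=\IE_y\big[\zeta_t(1)\1\{\zeta_t(0)=0\}\big].
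\]
Conditioning on the first event, we get
\begin{align}
\partial_tu&=\Delta u-u\bar u-\delta u,\label{ueq}\\
\partial_tb&=\D_tb,\qquad\text{where }
\D_tw=\Delta w-u_t\bar w-\bar u_tw-\delta w.\label{beq}
\end{align}
Equation \eqref{beq} is the linearization of \eqref{ueq}. In both
equations the neighbouring values enter with the coefficient
$(1-u)/2\ge0$, so the comparison principle holds.

\begin{lem}\label{hit}
(a) For $t\ge1$ we have $u_t(y)\le Ct^{-1}e^{-|y|/\sqrt t}$.

\noindent(b) $\sup_y|2tu_t(y)-F(y/\sqrt t)|\to0$ as $t\to\infty$ and
$\delta t\to0$.
\end{lem}

\pf Let $f_t(y)=Ct^{-1}e^{-r}$ with $r=|y|/\sqrt t$. For $t\ge1$ we have
$\Delta f\le f/t$, $\bar f\ge f/e$ and $\partial_tf=(r/2-1)f/t$. So $f$ is
a supersolution of \eqref{ueq} as soon as $r/2-1\ge1-Ce^{-r-1}$ for all
$r\ge0$. This holds for large $C$, and so does $u_1\le p_1\le f_1$. This
proves (a).

A given line of descent escapes the additional deaths up to time $t$ with
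probability $e^{-\delta t}$. Hence $u_t$ lies between $e^{-\delta t}$ and
$1$ times its value for $\delta=0$, and it suffices to prove (b) for
$\delta=0$. By \eqref{mom} and the Cauchy--Schwarz inequality,
\[
u_t(y)\ge c\,p_t(y)/\sqrt t\ge c/t\qquad\text{for }|y|\le\sqrt t,\ t\ge1.
\]
Consider the interpolated functions $v^T(t,x)=2Tu_{tT}(x\sqrt T)$. By (a)
they are uniformly bounded on each set $\{t\ge t_1\}$, $t_1>0$. Duhamel's
formula and the bound $\sum_y|p_t(y+1)-p_t(y)|\le Ct^{-1/2}$ show that they
are locally equicontinuous in $\{t>0\}$, and that every limit point as
$T\to\infty$ solves $\partial_tv=\frac12v''-\frac12v^2$. By (a) and the
lower bound above, every limit point satisfies the conditions of Fact~V.
So $v^T(1,\cdot)\to F$ locally uniformly, and by (a) uniformly. \qed

Put $G(x)=e^{-x^2/2}\psi(x)$ and $H(x)=(1+x^2)^{-2}$.

\begin{lem}\label{bar}
Let $\mu\in(0,1)$, $\mu\ne\Lambda$. There are $\rho,\alpha\in(0,1)$ and
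$t_0\ge1$ such that the following holds for $t_0\le t\le\alpha/\delta$.

\noindent(a) If $\mu<\Lambda$, then $t^{-\mu-1/2}(G+\rho H)(y/\sqrt t)$ is
a supersolution of \eqref{beq}.

\noindent(b) If $\mu>\Lambda$, then $t^{-\mu-1/2}(G-\rho H)^+(y/\sqrt t)$
is a subsolution of \eqref{beq}. It is positive at $y=0$ and bounded above
by $Ct^{1/2-\mu}u_t(y)$.
\end{lem}

\pf Let $\LL f=\frac12f''+\frac12xf'+(\mu+\frac12-F)f$. Fact~E gives
$\LL G=(\mu-\Lambda)G$. Since $\int G^2e^{x^2/2}dx<\infty$, interior
estimates for this equation show that $G$ and its first three derivatives
decay faster than any power. Moreover, $\LL H\le-H/4$ outside a compact
interval, because $xH'/H\to-4$. On that interval $G$ is bounded below.
Hence, for small $\rho$,
\[
\LL(G+\rho H)\le-cH\ \text{ if }\mu<\Lambda,\qquad
\LL(G-\rho H)\ge cH\ \text{ if }\mu>\Lambda .
\]
Let $f=G\pm\rho H$ and $w_t(y)=t^{-\mu-1/2}f(x)$ with $x=y/\sqrt t$.
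Taylor's formula and Lemma \ref{hit}(b) give
\[
\D_tw-\partial_tw=t^{-\mu-3/2}\big(\LL f(x)+o(1)H(x)\big),
\]
uniformly in $y$, as $t\to\infty$ and $\delta t\to0$. This proves (a).
The positive part of a subsolution is a subsolution, and $G(0)>\rho$ for
small $\rho$. Finally, $(G-\rho H)^+$ has compact support, on which $F$ is
bounded below. So the last claim follows from Lemma \ref{hit}(b). \qed

Now fix $\mu\in(1-\beta,\Lambda)$. Since $b_t(y)\le p_t(y-1)$, a constant
multiple of the supersolution dominates $b_{t_0}$. Hence
$\sum_yb_t(y)\le C(1+t)^{-\mu}$ for $t\le\alpha/\delta$. For larger $t$ we
use $\frac d{dt}\sum_yb_t(y)\le-\delta\sum_yb_t(y)$, which follows from
\eqref{beq}. Altogether,
\[
\int_0^\infty\sum_yb_t(y)\,dt\le C\delta^{\mu-1}.
\]
The population consists of the family of the initial particle and of one
new family for each extra birth. Let every particle attempt an extra birth
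onto each neighbouring site at rate $\eps$. An attempt can succeed only if
the target contains no member of the family of the parent. By translation
invariance and symmetry, the expected number of such attempts in one
family is
\[
2\eps\int_0^\infty\sum_yb_t(y)\,dt\le C\delta^{\beta+\mu-1}.
\]
This is less than $1$ for small $\delta$. The number of families is then
dominated by the total progeny of a subcritical Galton--Watson process.
Each family dies out, and so does the process. \qed

\subsection{Proof of Theorem \ref{surv}.}

Fix $\nu\in(\beta,\theta)$ and take $\rho,\alpha,t_0$ from Lemma
\ref{bar}(b) with $\mu=1-\nu$. We may decrease $\alpha$ when needed, and
constants may depend on $\nu$. A \emph{scale} is an integer $\tau$ with
\[
\eps\tau^\nu\ge1,\qquad\delta\tau\le\alpha .
\]

We use the graphical construction of \cite{KS}. For each site $x$ and each
$k\ge1$ there are Poisson processes of deaths, ordinary births and extra
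births, which act only if $\zeta(x)\ge k$. All these maps are monotone. So
we obtain a smaller process if we reject some extra births or delete some
particles. A \emph{strategy} is a rule that decides from the past which
extra births are accepted, and the accepted offspring are called
\emph{immigrants}. No particles are deleted before Step~6.

Under any strategy, the particles present at a stopping time found
independent families. The family of the $k$-th later immigrant, seen from
its time and place of birth, is a BRW independent of these families, of
the families of the earlier immigrants, and of that time and place. In
particular, given the families of the particles initially present, each
immigrant has on average at most one family member at any later time.

In Steps 1--5 the half-line $[0,\infty)$ plays a special role. It may be
replaced by any other half-line.

\step{1}{Exposed particles produce immigrants.}
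A particle at $x$ is \emph{$\tau$-exposed} if $x\ge0$ and
\[
\sum_je^{-|x_j-x|/\sqrt\tau}\le C_0\tau .
\]
Here $C_0$ is an absolute constant, to be fixed in Lemma \ref{dil}. For an
integer $K\ge1$, a \emph{harvest} of length $\tau$ is the following
strategy on $[0,\tau]$: accept all extra births onto $[0,\infty)$ until
$K\tau$ of them have been accepted. It is \emph{successful} if this number
is reached.

\begin{lem}\label{harv}
There are $\kappa,p\in(0,1)$, not depending on $K$, with the following
property. If $\tau$ is a large scale and $\zeta_0$ has at least
$K\tau/\kappa$ particles that are $\tau$-exposed, then a harvest of length
$\tau$ is successful with probability at least $p$.
\end{lem}

\pf Mark $N=\lceil K\tau/\kappa\rceil$ exposed particles and all members
of their families. Let $N_t$ be the number of marked particles at time
$t$. Put $w_r=b_r$ for $r\le t_0$ and
\[
w_r(y)=c_0r^{\nu-3/2}(G-\rho H)^+(y/\sqrt r)\qquad\text{for }r>t_0 .
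\]
Since $b_{t_0}$ is positive everywhere, uniformly in $\delta\le1$, we can
choose $c_0>0$ such that $w$ jumps downwards at $t_0$. Define
\[
\begin{gathered}
\phi_r(\zeta;x)=\sum_{i\text{ marked}}w_r(x_i-x)
\prod_{j\ne i}\big(1-u_r(x_j-x)\big),\\
\Psi_t(\zeta)=\sum_{x\ge0}\int_0^t\phi_r(\zeta;x)\,dr ,
\end{gathered}
\]
where the product runs over marked and unmarked particles. The sum
$B(\zeta)=\sum_{x\ge0}\phi_0(\zeta;x)$ counts the marked particles whose
left neighbouring site is empty and nonnegative. So, until the harvest is
successful, immigrants arrive at rate at least $\eps B$.

The generator of the BRW acts on $\phi_r$ by differentiating it in the
direction $\partial_ru$ for $u$ and in the direction $\D_rw$ for $w$. As
$w$ is a subsolution, the result is at least $\partial_r\phi_r$.
Integrating over $r$, we see that
$\Psi_{\tau-t}(\zeta_t)+\int_0^tB(\zeta_s)\,ds$ is a submartingale for the
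BRW.

An immigrant at $y$ lowers $\Psi_t$, $t\le\tau$, by at most
\[
\sum_x\int_0^\tau u_r(y-x)\phi_r(\zeta;x)\,dr .
\]
We claim that this is at most $C\tau^\nu$, for every $\zeta$. For $r>t_0$
we have $w_r\le Cr^{\nu-1/2}u_r$. Moreover,
$\sum_iu_r(x_i-x)\prod_{j\ne i}(1-u_r(x_j-x))$ is the probability that
exactly one family is present at $x$ at time $r$. Hence
$\phi_r\le Cr^{\nu-1/2}$. By Lemma \ref{hit}(a),
$\sum_xu_r(x)\le Cr^{-1/2}$, so these $r$ contribute at most $C\tau^\nu$.

For $r\le t_0$ we have
$\phi_r(\zeta;x)\le\IE_\zeta[\zeta_r(x+1)\1\{\zeta_r(x)=0\}]$, with the
expectation taken for the BRW. The integral of this over $[0,t_0]$ is at
most twice the expected number of jumps of $\zeta_r(x)$ from $0$ to $1$.
Between two such jumps there is a jump from $1$ to $0$, and the latter
occur at rate at most $2$. So the integral is at most $2(1+2t_0)$. Since
$\sum_x\sup_{r\le t_0}u_r(x)\le C$, the claim follows.

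Let $\sigma$ be the time of success, or $\tau$ if there is none. Let
$I\le\kappa N$ be the number of immigrants. Dynkin's formula gives
\begin{equation}\label{dyn}
\Psi_\tau(\zeta_0)\le\IE\Psi_{\tau-\sigma}(\zeta_\sigma)
+(\eps^{-1}+C\tau^\nu)\,\IE I .
\end{equation}
We bound the left side from below. Let $x_i$ be marked,
$r\in[\tau/2,\tau]$ and $x\in[x_i,x_i+c\sqrt\tau]$. Then
$w_r(x_i-x)\ge c\tau^{\nu-3/2}$. The product in $\phi_r$ is at least $c$,
by Lemma \ref{hit}(a) and because the particle is exposed. Thus
$\Psi_\tau(\zeta_0)\ge cN\tau^\nu$.

On the right side, $\sum_yw_r(y)\le C(1+r)^{\nu-1}$ gives
$\Psi_{\tau-\sigma}(\zeta_\sigma)\le C\tau^\nu N_\sigma\1\{\sigma<\tau\}$.
Doob's inequality gives $\IE N_\sigma^2\le C(N^2+N\tau)\le CN^2$. Since
$\eps^{-1}\le\tau^\nu$, inequality \eqref{dyn} becomes
\[
c\le C\,\IP[\sigma<\tau]^{1/2}+C\kappa .
\]
It remains to choose $\kappa$ small. \qed

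\step{2}{A regular front may create many exposed particles.}
Write $\ell=\sqrt\tau$ and
\[
Y(z)=\sum_j\big(1\wedge e^{(x_j-z)/(2\ell)}\big).
\]
A configuration is \emph{$(\tau,D)$-regular} if it has at least $\tau$
particles in $[0,\infty)$ and the position $z$ of its $\tau$-th rightmost
particle satisfies $Y(z)\le D\tau$.

\begin{lem}\label{dil}
One can choose $C_0$ such that for all $K,D,L$ there is $c>0$ with the
following property. Let $\tau$ be a large scale, let $\zeta_0$ be
$(\tau,D)$-regular and let $t\in[2\tau,3\tau]$. Suppose that the strategy
accepts at most $4K\tau$ immigrants by time $t$. Then, with probability at
least $c$, at least $L\tau$ particles of $\zeta_t$ are $\tau$-exposed.
\end{lem}

\pf Consider first the family of one particle at $x$. Let
$s\in[\tau,2\tau]$, and let $X$ be the number of its members within
distance $\ell$ of $x+d$ at time $s$. By \eqref{mom} and the central limit
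theorem, $\IE X\ge c$, where $c$ depends on a bound for $|d|/\ell$. Also
$\IP[X>0]\le1/\tau$ and $\IE X^2\le5\tau$. Therefore
$\IE[X;X\ge c\tau/2]\ge c/2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{one}
\IP[X\ge c'\tau]\ge c'/\tau .
\end{equation}
Call a family \emph{good} if at age $\tau$ it has at least $c_2\tau$
members within distance $\ell$ of its starting point and at most $C_2\tau$
members in total. By \eqref{one} with $d=0$ and Markov's inequality, we
can fix absolute constants $c_2,C_2$ such that a family is good with
probability at least $c_2/\tau$.

Take an integer $M\ge\max(K,2L/c_2)$ and put $s=t-\tau$. Among the $\tau$
rightmost particles of $\zeta_0$ form $M$ groups of size
$\lfloor\tau/M\rfloor$, ordered from left to right. Apply \eqref{one} in
group $i$ with $d=10i\ell$. With probability at least $c(M)>0$ there are
then points $y_1,\ldots,y_M$ with
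\[
y_1\ge z+10\ell,\qquad y_{i+1}\ge y_i+10\ell,
\]
such that $\zeta_s$ has at least $c(M)\tau$ particles within distance
$\ell$ of each $y_i$. We keep $z$ fixed from now on. By \eqref{mom}, the
expectation of $Y(z)$ at time $s$ is at most $C(D+K)\tau$. So, for a
suitable $D'=D'(K,D,M)\ge1$, with probability at least $c(M)/2$ we have in
addition $Y(z)\le D'\tau$ at time $s$. We condition on such a $\zeta_s$.

Put $A=2\ln D'$. At most $D'^2\tau$ particles of $\zeta_s$ lie in
$[z-A\ell,\infty)$. Consider the event that, for each $i$, one particle
within distance $\ell$ of $y_i$ founds a good family, while the families
of all other particles in $[z-A\ell,\infty)$ are extinct at time $t$.
Summing over the choices of the $M$ particles, we see that it has
probability at least
\[
(c(M)c_2)^M\Big(1-\frac1{1+\tau}\Big)^{D'^2\tau}\ge c .
\]
Condition on this event and on the chosen particles, and consider
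$Y^*=\sum_j(1\wedge e^{(x_j-z)/\ell})$ at time $t$. The good families
contribute at most $MC_2\tau$. The immigrants born after time $s$
contribute at most $4K\tau$ in expectation. The particles that were to the
left of $z-A\ell$ at time $s$ contribute at most
$Ce^{-A/2}D'\tau=C\tau$ in expectation. Hence $Y^*\le CM\tau$ with
conditional probability at least $1/2$, where $C$ is absolute.

The points $y_i$ are separated and lie to the right of $z$, so
\[
\sum_{i=1}^M\sum_je^{-|x_j-y_i|/\ell}\le CY^* .
\]
Thus the inner sum is at most $C\tau$ for at least half of the indices
$i$, again with an absolute $C$. For each of these, at least $c_2\tau$
particles lie within distance $2\ell$ of $y_i$. They are $\tau$-exposed if
we take $C_0=Ce^2$, and there are at least $Mc_2\tau/2\ge L\tau$ of
them. \qed

\step{3}{Every front soon becomes regular.}
The reason is that a steep front would move at two different speeds when
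measured with two different exponential weights.

\begin{lem}\label{rel}
For each $K$ there is $D$ with the following property. Let $\tau$ be a
large scale and $k\ge1$. Suppose that for every $t$ the strategy accepts
at most $K(t+\tau)$ immigrants in $[0,t]$. Let $\sigma$ be the first time
at which the configuration is $(\tau,D)$-regular, or has fewer than $\tau$
particles in $[0,\infty)$, or has more than $e^k\tau$ particles in total.
Then $\IE\sigma\le201k\tau$.
\end{lem}

\pf Let $A$ and $m\ge160K$ be large constants, and put $D=2me^A$,
$S=m\tau$ and $g(x)=1/(1+e^{-x})$. For $q\in\{1/(2\ell),1/(4\ell)\}$
define $a_q\in\R$ by
\[
\sum_jg\big(q(x_j-a_q)\big)=S .
\]
Consider a time before $\sigma$, and let $z$ be the position of the
$\tau$-th rightmost particle. Then $Y(z)>D\tau$. We have
$g(qy)\ge\frac12(1\wedge e^{y/(2\ell)})$ and $g(x-A)\ge e^{-A}g(x)$, and
therefore $a_q\ge z+A/q$. Also
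$\sum_jg(q(x_j-z)-k)\le2\tau<S$. Hence
\begin{equation}\label{loc}
z+A/q\le a_q\le z+k/q .
\end{equation}
Write $\xi_j=q(x_j-a_q)$. All but at most $\tau$ of the $\xi_j$ are at
most $-A$, and there $g'$ and $g''$ equal $(1+O(e^{-A}))g$. Consequently
both $\sum_jg'(\xi_j)$ and $\sum_jg''(\xi_j)$ equal
$S(1+O(e^{-A}+1/m))$.

Since $|g''|\le g'\le1$, adding or removing a particle at $y$ changes
$qa_q$ by
\[
\pm\frac{g(q(y-a_q))}{\sum_jg'(\xi_j)}\,\big(1+O(1/S)\big).
\]
Summing over ordinary births and deaths, and using $|g^{(4)}|\le Cg$, we
find that these events give $qa_q$ the drift
\[
\frac{q^2}2\,\frac{\sum_jg''(\xi_j)}{\sum_jg'(\xi_j)}+O(q^4+\delta+1/S)
=\frac{q^2}2\Big(1+O\big(e^{-A}+\tfrac1m+\alpha+\tfrac1\tau\big)\Big).
\]
The implied constants are absolute. So, for large $A,m,\tau$ and small
$\alpha$, these events give $V=a_{1/(2\ell)}-a_{1/(4\ell)}$ a drift of at
least $1/(10\ell)$. An immigrant lowers $V$ by at most
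$8\ell/S=8/(m\ell)$. By \eqref{loc} and the bound on the jumps,
$|V|\le5k\ell$ up to and including time $\sigma$, unless $\sigma=0$.
Dynkin's formula now gives, for every $t$,
\[
\frac{\IE(\sigma\wedge t)}{10\ell}
-\frac{8K\big(\IE(\sigma\wedge t)+\tau\big)}{m\ell}\le10k\ell .
\]
As $m\ge160K$, the claim follows. \qed

\step{4}{Harvests can cover most of the time.}
Given $n$ and $m\ge1$, call a configuration \emph{tame} if it has at least
$n/2$ particles in $[0,\infty)$ and at most $mn$ particles in total.

\begin{lem}\label{por}
For all $\gamma,h\in(0,1)$ and all $K,m$ there is $C_3$ with the following
property. If $C_3\eps^{-1/\nu}\le n\le\alpha/\delta$, then there is a
strategy on $[0,hn]$ that accepts at most $Khn$ immigrants, all in
$[0,\infty)$, and for which the following has probability at least
$1-\gamma$: either the configuration fails to be tame at some time, or at
least $pKhn/8$ immigrants are accepted.
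\end{lem}

\pf Let $L_i=\lceil C_1(i+1)\ln(i+1)\rceil$ and let $J$ be an integer. We
choose $C_1$ and then $J$ below, independently of $n$. For large $n$ there
are integers $\tau_0,\ldots,\tau_J$ with $\tau_{i-1}=L_i\tau_i$ and
$hn/2\le\tau_0\le hn$. If $C_3$ is large, they are all large scales. Put
$k_i=\ln(mn/\tau_i)$. If $C_1$ is large, depending on $m$ and $h$, then
\[
1\le k_i\le\ln(2m/h)+i\ln L_i\le L_i/1000\qquad\text{for all }i\ge1 .
\]

We define strategies $\mathcal S_i$ on intervals of length $\tau_{i-1}$ by
downward induction. The strategy $\mathcal S_{J+1}$ accepts nothing. For
$i\le J$, split the interval into $L_i$ pieces of length $\tau_i$. If at
the start of a piece there are at least $K\tau_i/\kappa$ particles that
are $\tau_i$-exposed, then $\mathcal S_i$ runs a harvest on this piece.
Otherwise it runs $\mathcal S_{i+1}$ on it. By induction, each piece
contains at most $K\tau_i$ immigrants. So Lemmas \ref{dil} and \ref{rel}
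apply to $\mathcal S_i$ with $\tau=\tau_i$.

Call a time \emph{idle} if $\mathcal S_{J+1}$ is running and the
configuration has been tame so far. Let $q_i$ be the supremum, over
initial configurations, of the expected fraction of idle time under
$\mathcal S_i$. Apply Lemma \ref{rel} with $k=k_i$. With probability at
least $1/2$ we have $\sigma\le\tau_{i-1}/2$. At time $\sigma$ the
configuration is either not tame or $(\tau_i,D)$-regular. In the second
case some piece starts in $[\sigma+2\tau_i,\sigma+3\tau_i]$. By Lemma
\ref{dil} with $L=K/\kappa$, this piece is a harvest with conditional
probability at least $c$.

Thus, with probability at least $c/2$, some piece is a harvest or starts
after tameness has failed. Such a piece contains no idle time. For every
other piece, the conditional expectation of its fraction of idle time is
at most $q_{i+1}$. Therefore
\[
q_i\le\Big(1-\frac c{2L_i}\Big)q_{i+1},
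\]
where $c>0$ depends on $K$ but not on $i$ or $J$. Since
$\sum_i1/L_i=\infty$, we can choose $J$ such that $q_1\le\gamma/4$.

We use $\mathcal S_1$ and accept nothing after time $\tau_0$. With
probability at least $1-\gamma/2$, either tameness fails or the harvests
have total length at least $\tau_0/2$. Let $t_1,t_2,\ldots\le\tau_1$ be
the lengths of the successive harvests and $I_1,I_2,\ldots$ their
indicators of success. By Lemma \ref{harv}, the conditional expectation
$e_j$ of $I_j$ at the start of the $j$-th harvest is at least $p$. The
martingale sum $\sum_jt_j(I_j-e_j)$ has variance at most
$\tau_1\tau_0=\tau_0^2/L_1$. If $C_1$ is large, it exceeds $-p\tau_0/4$
with probability at least $1-\gamma/2$. When both events occur and
tameness does not fail, the number of immigrants is at least
$K\sum_jt_jI_j\ge pK\tau_0/4\ge pKhn/8$. \qed

\step{5}{The population grows and moves.}

\begin{lem}\label{stage}
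For each $\gamma>0$ there are $h\in(0,1/2)$ and $C_4$ with the following
property. Let $C_4\eps^{-1/\nu}\le n\le\alpha/\delta$, and start from $n$
particles in $[\sqrt n,\infty)$. Then there is a strategy such that, with
probability at least $1-\gamma$, there are at least $n/2$ particles in
$[0,\infty)$ throughout $[0,2hn]$ and at least $4n$ particles in
$[2\sqrt n,\infty)$ at time $2hn$.
\end{lem}

\pf We choose $h$, then $K$, then $m$. Use the strategy of Lemma
\ref{por} on $[0,hn]$ and accept nothing afterwards.

Let $N_t$ count the members of the initial families whose line of descent
has stayed in $[0,\infty)$. This is a supermartingale. A random walk moves
by more than $\sqrt n$ before time $2hn$ with probability at most $2h$, so
$\IE(n-N_{2hn})\le n(2h+2\delta hn)\le4hn$. The martingale part of $N$ has
variance at most $6hn^2$ at that time. Hence $N_t\ge n/2$ throughout
$[0,2hn]$ with probability at least $1-Ch$. We fix $h$ such that
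$Ch\le\gamma/4$.

The number of particles plus the unused part of the allowance $Khn$ is a
nonnegative supermartingale. So the population ever exceeds $mn$ with
probability at most $(1+K)/m$, which is at most $\gamma/4$ once $m$ is
large. By Lemma \ref{por}, outside a further event of probability
$\gamma/4$, at least $pKhn/8$ immigrants are born.

Let $X_k$ be the number of members of the family of the $k$-th immigrant
in $[2\sqrt n,\infty)$ at time $2hn$. Condition on its birth and on all
earlier families. By \eqref{mom}, $X_k$ then has mean at least $c(h)>0$
and second moment at most $5hn$. The sum of the centred $X_k$ therefore
has variance at most $5K(hn)^2$. By Chebyshev's inequality, it exceeds
$-c(h)pKhn/16$ with probability at least $1-C(h)/K$. Recall that $p$ does
not depend on $K$. We take $K$ so large that $C(h)/K\le\gamma/4$ and
$c(h)pKh/16\ge4$. \qed

\step{6}{Comparison with oriented percolation.}
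Let $\eps=\delta^\beta$ and $\eta=(1-\beta/\nu)/2$. Put
$\varrho=2^{12/\eta}$ and apply Lemma \ref{stage} with
$\gamma=\varrho^{-4}$. Let $N$ be the largest power of $2$ with
$\delta N\le\alpha$, and set
\[
d_0=\big\lfloor\tfrac\eta2\log_2(1/\delta)\big\rfloor,\qquad
n_0=2^{-d_0}N,\qquad R=8N,\qquad T=26RN .
\]
For small $\delta$, Lemma \ref{stage} applies to $n=2^{-d}N$ for every
$0\le d\le2d_0$. Moreover,
$\delta^{-6}/\varrho\le\varrho^{d_0}\le\delta^{-6}$.

Call the interval $I_k=[(20k-5)R,(20k+5)R]$ \emph{full} if it contains at
least $16n_0$ particles. Suppose that $I_0$ is full, and let $a^*=20R$ or
$a^*=-20R$. We construct a smaller process that fills the interval centred
at $a^*$ at time $T$.

The construction proceeds in stages. At the start of a stage we keep
$n=2^{-d}N$ particles lying in an interval $[a,a+R]$ and delete all
others. Initially $d=d_0$ and $[a,a+R]\subset I_0$. Suppose that
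$a\le a^*$; otherwise use the mirror image of what follows. Run the
strategy of Lemma \ref{stage} for the half-line $[a-\sqrt n,\infty)$. Stop
at time $2hn$, or earlier if this half-line contains fewer than $n/2$
particles. In any case it contains at least $n/2-1$ particles throughout
the stage, including its end.

We abandon the construction if a particle leaves $[a-R,a+2R]$ during the
stage. In the process without deaths and with birth rate $3/2$ onto each
neighbouring site, $\IE\langle\zeta_t,e^{\pm x}\rangle$ grows by a factor
of at most $e^{5t}$. So this has probability at most
$2Ne^{5N-R}\le e^{-N}$. Otherwise there are two cases.
\begin{itemize}
\item The event of Lemma \ref{stage} occurs. Then some interval
$[a',a'+R]$ with $a+\sqrt n\le a'\le a+R$ contains $2n$ particles. We put
$d'=\max(d-1,0)$.
\item It does not occur. Then some interval $[a',a'+R]$ with
$a-\sqrt n\le a'\le a+R$ contains $n/8$ particles. We put $d'=d+3$.
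\end{itemize}
We also abandon the construction if $d'>2d_0$. Otherwise the next stage
starts from $(a',d')$.

The position is controlled deterministically by $Q=|a-a^*|+2\sqrt n$. If
$|a'-a^*|\le R$, then $Q'\le2R$. If not, then $Q$ decreases by at least
$(3-2\sqrt2)\sqrt n$ in the first case and by at least
$(1-2/\sqrt8)\sqrt n$ in the second. Hence $Q'\le\max(Q-1,2R)$. Initially
$Q\le26R$. So all particles stay in $[-50R,50R]$, and $|a-a^*|\le2R$ after
$26R$ stages.

Let $d_j$ be the value of $d$ after $j$ stages, and read $\varrho^{d_j}$
as $0$ if the construction was abandoned before $d_j$ was defined. Since
$\varrho^{-1}+\gamma\varrho^3\le1/2$, we have
$\IE\varrho^{d_{j+1}}\le\frac12\IE\varrho^{d_j}+1$. Therefore
$\IE\varrho^{d_j}\le2^{-j}\varrho^{d_0}+2$. By Markov's inequality, outside
an event of probability at most
\[
3T\big(e^{-N}+3\varrho^{-d_0}+3\varrho^{6-d_0}\big)=O(\delta^4),
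\]
the first $3T$ stages are completed without abandoning, and
$d_j\le d_0-6$ for all $26R\le j\le3T$.

Suppose that this is so. Since $d_{3T}\le2d_0$, at least half of these
stages fall under the first case, and each of those lasts at least one
unit of time. No stage lasts longer than $N$. So the stage in progress at
time $T$ is one of the first $3T$, and at least $26R$ stages precede it.
For this stage $n\ge64n_0$ and $|a-a^*|\le2R$. Thus at time $T$ there are
at least $n/2-1\ge16n_0$ particles within distance $5R$ of $a^*$.

For both choices of $a^*$, the constructed process is dominated by the
original process restricted to $[-50R,50R]$. Hence, for each configuration
in which $I_0$ is full, there is an event of probability $1-O(\delta^4)$,
determined by the graphical construction in $[-50R,50R]\times[0,T]$, on
which $I_{-1}$ and $I_1$ are both full at time $T$. The standard
comparison argument (Section~4 of \cite{D}) shows that the pairs $(k,l)$,
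with $k+l$ even and $I_k$ full at time $lT$, dominate the cluster of the
origin in a finitely dependent oriented percolation. Its density is
$1-O(\delta^4)$ and its range of dependence does not depend on $\delta$.
For small $\delta$ this cluster is infinite with positive probability.
Since one particle fills $I_0$ with positive probability, the process
survives. \qed

\subsection{Proof of Theorem \ref{main}.}

By \eqref{par},
\[
\frac12-\lambda_i=\frac{\delta}{2(1+\delta)},\qquad
\lambda_e-\frac12=\frac{2\eps-\delta}{2(1+\delta)} .
\]
Let $0<\beta_1<\theta<\beta_2<1$. Theorems \ref{ext} and \ref{surv} and
monotonicity in $\lambda_e$ give, for small $\delta>0$,
\[
\frac{2\delta^{\beta_2}-\delta}{2(1+\delta)}
\le\lambda_e^c(\lambda_i)-\frac12
\le\frac{2\delta^{\beta_1}-\delta}{2(1+\delta)} .
\]
Letting $\delta\to0$ and then $\beta_1,\beta_2\to\theta$, we obtain (ii).

Now let $\lambda_e>1/2$. By (ii) there is $\lambda_i<1/2$ with
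$\lambda_e^c(\lambda_i)<\lambda_e$. By monotonicity, the process with
rates $1/2$ and $\lambda_e$ survives. For $\lambda_e\le1/2$ it is
dominated by the critical branching random walk, which dies out. This
proves (i). \qed

\end{document}
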